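# Near-Thermal Radiation in Non-Uniformly Accelerated Detectors: Two-Sided Bounds at All Times and Couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

A detector with slowly changing acceleration is expected to respond as it would in a bath at the instantaneous Unruh temperature. Raval, Hu and Koks measured the departure from thermality by $h=\dot a/a^2$ and computed it to first order in $h$. Later work carried the expansion further, but formally and at lowest order in the coupling. We bound the trace distance between the full state of a massless scalar field on the worldline and the local equilibrium state at temperature $a(\tau)/2\pi$. For slowly varying acceleration in 1+1 or 3+1 dimensions, including changes of direction, the distance is at most $C(\int h^4a\,d\tau)^{1/2}$. The bound applies to every detector coupled along the worldline, at any coupling strength. We also prove a lower bound of the same order against every temperature profile and every moving mirror. The thermal description therefore holds for rapidities small compared with $h^{-4}$, and no choice of temperature extends this range. For linearly increasing acceleration the distance is of order $h^{3/2}$ over the entire future.

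## 1. Introduction

Uniformly accelerated detectors [1], black holes and exponentially receding mirrors [2] are all associated with exactly thermal radiation. For uniform acceleration, thermalization of a detector has been proved beyond lowest order in the coupling [3]. Actual accelerations change with time, so one needs to know how accurate the thermal description is, and for how long.

Raval, Hu and Koks [4] addressed this question through the influence kernel of a detector in 1+1 dimensions. They found a thermal kernel with a correction of first order in $h=\dot a/a^2$. The correction grows with time, and for a general trajectory their calculation requires $a\tau\ll h^{-1}$.

Obadia and Milgrom [5] and Kothawala and Padmanabhan [6] studied transition rates on such trajectories. Barbado and Visser [7] developed a formal adiabatic expansion about the instantaneous temperature. Barceló, Liberati, Sonego and Visser [8] treated the related problem for ray-tracing functions, with an exponential approximation guaranteed for about $h^{-1/2}$ e-folds. Roussel and Feller [9] observed that the Wigner function has no correction linear in $\dot a$. Matsuda [10] showed that the first-order temperature shifts of the two chiral sectors cancel, and that the instantaneous temperature fails at large detector gap.

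These results for non-uniform motion concern two-point functions, particle spectra, or rates at lowest order in the coupling. They do not bound the error for a strongly coupled detector, or for an observer who collects data over a long time. We know of no earlier bound of that kind.

This paper establishes two points.

1) *The instantaneous Unruh temperature describes the whole state of the field on the worldline.* Over a rapidity interval $\Theta$, the probability of any outcome differs from its local equilibrium value by at most $Ch^2\sqrt\Theta$.

2) *This estimate is optimal.* If the jerk is of order $ha^2$, the worldline state is at distance at least $c\min(1,h^2\sqrt\Theta)$ from every local equilibrium state, however the temperature is chosen. The distance tends to one when $h^4\Theta\to\infty$.

The exponent has a simple origin. The first-order correction cancels, and the second-order correction changes the shape of the spectrum. Each unit of rapidity thus carries a signal of size $h^2$, and these signals add in quadrature.

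Two difficulties separate this picture from a proof. At high frequency the thermal occupation is exponentially small, so a small error in the kernel can be a large relative error. Also, a rapidly varying temperature might imitate the second-order correction, and such profiles cannot be treated perturbatively.

The influence kernel is computed in Sec. 2. The upper bound is proved in Sec. 3, and the comparison with mirrors and collapsing masses in Sec. 4 gives the lower bound. Examples follow in Sec. 5.

### 1.1 General Formalism

Let $x(\tau)$ be a smooth timelike worldline parametrized by proper time, and let $\phi$ be a massless scalar field in the Minkowski vacuum. We set $\hbar=k_B=1$ and the speed of light to one. Subscripts $1,2$ on a function denote its values at $\tau_1,\tau_2$.

In 3+1 dimensions the detector is driven by $\xi=2\pi\phi(x(\tau))$. In 1+1 dimensions we take $\xi=\sqrt{2\pi}\,d\phi/d\tau$, which removes the infrared divergence of the kernel in [4] (see [11]). With $u=t-x$ and $v=t+x$, the influence kernel $\zeta=\langle\xi_1\xi_2\rangle$ is

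$$
\zeta=-\frac1{(x_1-x_2)^2}\quad(3{+}1),\qquad
\zeta=-\frac12\left[\frac{\dot u_1\dot u_2}{(u_1-u_2)^2}+\frac{\dot v_1\dot v_2}{(v_1-v_2)^2}\right]\quad(1{+}1).
\tag{1.1}
$$

As a distribution, each is $-(\tau_1-\tau_2-i0)^{-2}$ plus a smooth real symmetric function [11, 12]. The dissipation kernel $\operatorname{Im}\zeta$ is therefore local and independent of the trajectory. Different trajectories define different Gaussian states of the same operators $\xi(f)=\int f\xi\,d\tau$.

We compare these states with the family

$$
\zeta_p=-\frac{\dot p_1\dot p_2}{(p_1-p_2-i0)^2},\qquad p\ \text{smooth},\quad\dot p>0,
\tag{1.2}
$$

which has the same dissipation kernel. The choice $p=\exp\int\kappa\,d\tau$, with $\kappa>0$, gives

$$
-\frac{\kappa_1\kappa_2}{4\sinh^2\frac12\left(\int_{\tau_2}^{\tau_1}\kappa\,d\tau-i0\right)}.
\tag{1.3}
$$

This is the *local equilibrium* state with temperature $\kappa(\tau)/2\pi$. It is a KMS state for the flow $2\pi\kappa^{-1}\partial_\tau$ (compare [13]). We write $\zeta_a$ for (1.3) with $\kappa$ equal to the proper acceleration $a(\tau)$.

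Fix a compact interval $I$. Any finite set of real test functions in $I$ can be enlarged so that its commutator matrix is nondegenerate. Two kernels $\zeta,\tilde\zeta$ then define Gaussian density matrices $\rho,\tilde\rho$ of finitely many modes. Set

$$
D_I(\zeta,\tilde\zeta)=\sup\tfrac12\|\rho-\tilde\rho\|_1,
\tag{1.4}
$$

with the supremum over all such sets.

This number bounds the difference in the probability of any outcome, for any detector prepared independently of the field and coupled to $\xi$ during $I$. The statement is immediate for finite sequences of couplings $\exp(iQ\otimes\xi(f))$ interspersed with operations on the detector, and it passes to their limits. It also covers a smoothly switched oscillator at any coupling, since the solution of its Langevin equation is linear in $\xi$.

Let $\mathbf a(\tau)$ be the acceleration in a Fermi–Walker frame, with $a=|\mathbf a|>0$. We describe slow variation by a positive function $h(\tau)$, possibly constant, such that on $I$

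$$
\left|\frac{d^n\mathbf a}{d\tau^n}\right|\le h^na^{n+1}\quad(n=1,\dots,4),\qquad
|\dot h|\le\frac{ah}{32},\qquad h\le h_*.
\tag{1.5}
$$

The parameter of [4] becomes the vector $\boldsymbol\eta=\dot{\mathbf a}/a^2$, with $|\boldsymbol\eta|\le h$.

**Theorem.** *There are universal positive constants $h_*,c,C,C_1$ with the following property. Suppose that (1.5) holds and that $\Theta=\int_Ia\,d\tau\ge1$. Put*

$$
\mathcal N=\int_Ih^4a\,d\tau,\qquad
\mathcal M=\int_I\left(|\boldsymbol\eta|^4-C_1h^6\right)a\,d\tau .
$$

*Then, in both 1+1 and 3+1 dimensions,*

$$
D_I(\zeta,\zeta_a)\le C\,\mathcal N^{1/2}.
\tag{1.6}
$$

*If $\mathcal M>0$, then for every $p$ in (1.2),*

$$
D_I(\zeta,\zeta_p)\ge c\min(1,\mathcal M^{1/2}),\qquad
D_I(\zeta,\zeta_p)\ge1-C\mathcal M^{-1/8}.
\tag{1.7}
$$

Below, $c$ and $C$ denote universal constants that may change from line to line. We write $\|\cdot\|_r$ for Schatten norms, so $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

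## 2. Near-Uniformly Accelerated Observer

### 2.1 The exact kernel

Represent a point by the matrix $X=x^0+\mathbf x\cdot\boldsymbol\sigma$, whose determinant is $x^2$. The Fermi–Walker frame is a matrix $\Lambda(\tau)\in SL(2,\mathbb C)$ obeying

$$
\dot X=\Lambda\Lambda^\dagger,\qquad
\dot\Lambda=\tfrac12\Lambda\,\mathsf a,\qquad
\mathsf a=\mathbf a\cdot\boldsymbol\sigma .
$$

Define $\Psi=\Lambda_1^{-1}(X_1-X_2)(\Lambda_2^\dagger)^{-1}$, so that $\det\Psi=(x_1-x_2)^2$. Differentiating in $\tau_1$ gives

$$
(\partial_{\tau_1}+\tfrac12\mathsf a)\Psi=\Lambda_1^\dagger(\Lambda_2^\dagger)^{-1}.
$$

The right side is annihilated by $\partial_{\tau_1}-\frac12\mathsf a$. Since $\mathsf a^2=a^2$, we obtain

$$
\ddot\Psi=\left(\tfrac14a^2-\tfrac12\dot{\mathsf a}\right)\Psi,\qquad
\Psi=0,\quad\dot\Psi=1\quad\text{at }\tau_1=\tau_2.
\tag{2.1}
$$

This is an instance of the known relation between matrix curves and Hill equations [14]. The traceless part of the potential is the Abraham vector, whose vanishing is a conformally invariant condition [15].

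In 1+1 dimensions all these matrices are diagonal. The entries of $\Psi$ are $(v_1-v_2)/\sqrt{\dot v_1\dot v_2}$ and $(u_1-u_2)/\sqrt{\dot u_1\dot u_2}$, so $\zeta=-\frac12\operatorname{tr}\Psi^{-2}$.

Now use the rapidity $\theta=\int a\,d\tau$ as time, with a prime for $d/d\theta$. Write

$$
\Delta=\theta_1-\theta_2,\qquad S(\Delta)=2\sinh(\Delta/2).
$$

The matrix $\Phi=\sqrt{a_1a_2}\,\Psi$ satisfies

$$
\Phi''=(\tfrac14+V)\Phi,\qquad
V=q-\tfrac12\boldsymbol\eta\cdot\boldsymbol\sigma,\qquad
q=\frac{\ddot a}{2a^3}-\frac{3\dot a^2}{4a^4},
\tag{2.2}
$$

with $\Phi=0$ and $\Phi'=1$ at $\Delta=0$. Differentiation and (1.5) give

$$
|\partial_\theta^k\boldsymbol\eta|\le Ch^{k+1},\quad
|\partial_\theta^kq|\le Ch^{k+2}\quad(k=0,1,2),\qquad
h_1\le h_2e^{|\Delta|/32}.
\tag{2.3}
$$

In this time variable the kernels are $W=\zeta/a_1a_2$ and $W_0=\zeta_a/a_1a_2=-S(\Delta-i0)^{-2}$. Their difference $R=W-W_0$ is the smooth real symmetric function

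$$
R[V]=\frac1{S^2}-\frac1{\det\Phi}\quad(3{+}1),\qquad
R[V]=\frac1{S^2}-\frac12\operatorname{tr}\Phi^{-2}\quad(1{+}1).
\tag{2.4}
$$

It depends only on $V$ between $\theta_2$ and $\theta_1$.

### 2.2 A bound uniform in time

Let $V$ be any continuous complex $2\times2$ matrix function with $\|V\|\le1/8$ on that segment. By reflection we may take $\Delta>0$, and we measure $\theta$ from $\theta_2$.

Put $\Phi=SY$, with $Y'=NY$ and $Y(0)=1$. Then (2.2) holds if

$$
N(\Delta)=S(\Delta)^{-2}\int_0^\Delta S(s)^2\left[V(s)-N(s)^2\right]ds.
\tag{2.5}
$$

We have

$$
\int_0^\Delta S^2\,ds=2(\sinh\Delta-\Delta)\le2\left(\sinh\Delta-2\tanh\tfrac\Delta2\right)=S^2\tanh\tfrac\Delta2 .
$$

Hence (2.5) is a contraction on the ball $\sup\|N\|\le1/4$. Its solution satisfies $\|N\|\le\frac14\tanh(\Delta/2)$, and so

$$
\int_0^\Delta\|N\|\,ds\le\tfrac12\ln\cosh(\Delta/2).
$$

It follows that both $|\det Y^{-1}-1|$ and $\|Y^{-2}-1\|$ are at most $\cosh(\Delta/2)-1$. Therefore

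$$
|R[V]|\le\frac{\cosh(\Delta/2)-1}{4\sinh^2(\Delta/2)}\le\frac12e^{-|\Delta|/2}.
\tag{2.6}
$$

The solution $\Phi$ is entire in $V$, so $R[V]$ is holomorphic on this ball. Let $R^{(1)}$ and $R^{(2)}$ be the linear and symmetric bilinear terms of its Taylor series at $V=0$. By Cauchy's estimate and polarization, their norms are at most $Ce^{-|\Delta|/2}$.

For real $q$ and $\boldsymbol\eta$, the kernel $R$ is even in $\boldsymbol\eta$. In 1+1 dimensions a change of sign exchanges the two diagonal entries. In 3+1 dimensions it is effected by $V\mapsto\sigma_2\bar V\sigma_2$, which replaces $\det\Phi$ by its complex conjugate. That determinant is real, because (2.5) gives a Hermitian $N$ when $V$ is Hermitian.

### 2.3 The near-thermal expansion

Let $H$ be the maximum of $h$ on the segment. By (2.3) and (2.6), the function

$$
z\mapsto R\left[z^2q-\tfrac z2\boldsymbol\eta\cdot\boldsymbol\sigma\right]
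$$

is holomorphic and bounded by $e^{-|\Delta|/2}$ for $|z|\le c/H$. It is even and vanishes at $z=0$. Taking $h_*\le c/2$ and setting $z=1$, we find

$$
R=R^{(1)}[q]+\tfrac14R^{(2)}[\boldsymbol\eta\cdot\boldsymbol\sigma,\boldsymbol\eta\cdot\boldsymbol\sigma]+O\!\left(H^4e^{-|\Delta|/2}\right).
\tag{2.7}
$$

Define $\tilde R(\theta_1,\theta_2)$ by replacing $q$ and $\boldsymbol\eta$, in the two displayed terms, by their Taylor polynomials of degree one at $\theta_2$. The errors in $q$ and $\boldsymbol\eta$ are at most $CH^4\Delta^2$ and $CH^3\Delta^2$. The bounds on $R^{(1)}$ and $R^{(2)}$ then give

$$
|R-\tilde R|\le CH^4(1+|\Delta|)^3e^{-|\Delta|/2}\le Ch_2^4\,e^{-|\Delta|/4}.
\tag{2.8}
$$

The function $\tilde R$ is analytic in $\Delta$, even when the trajectory is not. To see this, expand $\Phi$ in powers of $V$:

$$
\Phi^{(0)}=S,\qquad
\Phi^{(k+1)}(\Delta)=\int_0^\Delta S(\Delta-s)V(s)\Phi^{(k)}(s)\,ds .
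$$

For polynomial $V$, each $\Phi^{(k)}$ is a finite combination of the functions $\Delta^je^{\pm\Delta/2}$, and is $O(\Delta^{2k+1})$ at the origin. The ratios $\Phi^{(1)}/S$ and $\Phi^{(2)}/S$ are therefore holomorphic for $|\operatorname{Im}\Delta|<2\pi$. They vanish at least quadratically at the origin and grow at most polynomially in $|\operatorname{Im}\Delta|\le\pi$.

By (2.4), $\tilde R$ is $S^{-2}$ times a polynomial in the entries of such ratios, without constant term. Its coefficients are $O(h_2^2)$. Thus $\tilde R$ is holomorphic for $|\operatorname{Im}\Delta|<2\pi$, and

$$
|\tilde R|\le Ch_2^2\,e^{-|\operatorname{Re}\Delta|/2}\qquad\text{for }|\operatorname{Im}\Delta|\le\pi.
\tag{2.9}
$$

We also need the leading term explicitly. On an interval of length at most two, freezing $q$ and $\boldsymbol\eta$ at any one point changes (2.7) by $O(h^3)$. For constant $V$ the eigenvalues of $\Phi$ are

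$$
\psi=\lambda^{-1/2}\sinh(\lambda^{1/2}\Delta),\qquad
\lambda=\tfrac14+q\pm\tfrac12|\boldsymbol\eta| .
$$

At $\lambda=1/4$ one has $\partial_\lambda\ln\psi=2g_0$ and $\partial_\lambda^2\ln\psi=-4g_1$, where, with $y=\Delta/2$,

$$
g_0=y\coth y-1,\qquad g_1=\frac{y^2}{\sinh^2y}+y\coth y-2 .
$$

Substitution in (2.4) gives the near-thermal form

$$
R=\frac{4q\,g_0-|\boldsymbol\eta|^2g}{S^2}+O(h^3),\qquad
g=\begin{cases}
g_1=\frac2{45}y^4+O(y^6)&(3{+}1),\\[2pt]
g_1+2g_0^2=\frac4{15}y^4+O(y^6)&(1{+}1).
\end{cases}
\tag{2.10}
$$

The $q$ term is a shift of temperature. Section 4 shows that no change of temperature removes the $|\boldsymbol\eta|^2$ term.

## 3. Detector Coupled for an Arbitrary Time

### 3.1 Distance between Gaussian states

We first pass from two-point functions to states. The following estimate is a quantitative version of the Hilbert–Schmidt criterion of Araki and Yamagami [16]. Related bounds are given in [17]. We include a proof of the form needed here.

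Let $W_0>0$ and $W_1\ge0$ be the two-point matrices of two centered Gaussian states of $\xi(f_1),\dots,\xi(f_n)$, with the same nondegenerate imaginary part. Choose the real basis so that $\operatorname{Re}W_0=1$. If $K_0$ and $K_1$ are linear maps from $\mathbb C^n$ into a Hilbert space, with $K_i^\dagger K_i=W_i$, then

$$
\tfrac12\|\rho_1-\rho_0\|_1\le4\|K_1-K_0\|_2.
\tag{3.1}
$$

Put $E=K_1-K_0$ and $\epsilon=\|E\|_2$. We may assume $\epsilon<1/4$. Let $R=W_1-W_0$, which is real. For $0<t<1$, the matrix $W_t=W_0+tR$ is strictly positive and defines a faithful Gaussian state $\rho_t$.

For real $f$ we have $\|K_1f\|\ge\frac34|f|$, so $\operatorname{Re}W_t\ge9/16$. Fix $t$ and change the real basis so that $\operatorname{Re}W_t=1$. In the new basis $\|E\|_2\le4\epsilon/3$.

Let $L$ be the symmetric logarithmic derivative, defined by $\partial_t\rho_t=\frac12(L\rho_t+\rho_tL)$, and let $\mathcal F=\langle L^2\rangle$. The Cauchy–Schwarz inequality gives $\|\partial_t\rho_t\|_1\le\sqrt{\mathcal F}$.

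For faithful centered Gaussian states, $L$ is a constant plus $\sum A_{ij}\xi(f_i)\xi(f_j)$, with $A$ real and symmetric [18]. Differentiating expectation values and using Wick's theorem gives two expressions for $\mathcal F$:

$$
\mathcal F=\operatorname{tr}(AR)=2\operatorname{tr}(AW_tAW_t^{T}).
$$

Diagonalize $W_t$, with eigenvalues $w_\alpha=1+m_\alpha$ and $|m_\alpha|<1$. Since $W_t^T=2-W_t$, the second expression is $2\sum|A_{\alpha\beta}|^2(1-m_\alpha m_\beta)$. Applying Cauchy–Schwarz to the first gives

$$
\mathcal F\le\frac12\sum_{\alpha\beta}\frac{|R_{\alpha\beta}|^2}{1-m_\alpha m_\beta}.
$$

Complex conjugation sends $m_\alpha$ to $-m_\alpha$ and leaves $R$ unchanged. The sum is therefore at most twice its part with $m=(m_\alpha+m_\beta)/2\le0$. On that part,

$$
1-m_\alpha m_\beta\ge1-m^2\ge1+m=\tfrac12(w_\alpha+w_\beta).
$$

Consequently

$$
\mathcal F\le2\sum_{\alpha\beta}\frac{|R_{\alpha\beta}|^2}{w_\alpha+w_\beta}.
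\tag{3.2}
$$

Now write $R=K_1^\dagger E+E^\dagger K_0=W_t^{1/2}B_1+B_0W_t^{1/2}$, where

$$
B_1=W_t^{-1/2}K_1^\dagger E,\qquad B_0=E^\dagger K_0W_t^{-1/2}.
$$

The inequalities $tW_1\le W_t$ and $(1-t)W_0\le W_t$ give $\|B_1\|_2^2\le\|E\|_2^2/t$ and $\|B_0\|_2^2\le\|E\|_2^2/(1-t)$. Each term of the sum in (3.2) is at most $|(B_1)_{\alpha\beta}|^2+|(B_0)_{\alpha\beta}|^2$. Thus

$$
\mathcal F\le\frac{2(4\epsilon/3)^2}{t(1-t)} .
$$

Gaussian states are continuous in trace norm as functions of their covariance, so we may integrate over $0<t<1$. The result is $\frac12\|\rho_1-\rho_0\|_1\le\frac{2\sqrt2\pi}3\epsilon<4\epsilon$, which proves (3.1).

### 3.2 The upper bound

As an operator on $L^2(\mathbb R,d\theta)$, the thermal kernel $W_0$ is the Fourier multiplier $2\pi\omega/(1-e^{-2\pi\omega})$. Its noise part is $\nu_0=\pi\omega\coth\pi\omega$. These satisfy

$$
1\le\nu_0\le1+\pi|\omega|,\qquad W_0^{-1}\le e^{2\pi\omega}+e^{-2\pi\omega}.
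\tag{3.3}
$$

We treat the analytic part of $R$ and the remainder separately. Let $Z$ have kernel $\frac12\tilde R(\theta_1,\theta_2)$ for $\theta_1\in\mathbb R$ and $\theta_2\in I$, and zero otherwise. Let $R_*=R-Z-Z^\dagger$ on $I\times I$, extended by zero.

Shifting $\theta_1$ by $\pm i\pi$ multiplies the Fourier transform by $e^{\pm\pi\omega}$, up to the choice of sign. Hence (2.9), (3.3) and Plancherel's theorem give

$$
\|W_0^{-1/2}Z\|_2^2\le\frac14\sum_\pm\int_Id\theta_2\int_{\mathbb R}d\theta_1\,|\tilde R(\theta_1\pm i\pi,\theta_2)|^2\le C\mathcal N.
\tag{3.4}
$$

This step controls the exponentially small thermal occupation at high frequency.

For the remainder, divide $I$ into consecutive cells $I_j$ of rapidity length between one and two. Let $\Pi_j$ be multiplication by the indicator of $I_j$, and let $\bar h_j=\max_{I_j}h$. Since $R$ is symmetric, (2.8) implies

$$
\|\Pi_jR_*\Pi_k\|_2\le C(\bar h_j^4+\bar h_k^4)e^{-|j-k|/4}.
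$$

Also,

$$
\|\nu_0^{-1/2}\Pi_j\|_4^4\le\|\Pi_j\nu_0^{-1}\|_2^2=\frac{|I_j|}{2\pi}\int\frac{d\omega}{\nu_0^2}\le C .
$$

Hölder's inequality for Schatten norms, summed over $j$ and $k$, gives

$$
\|\nu_0^{-1/2}R_*\nu_0^{-1/2}\|_1\le C\sum_j\bar h_j^4\le C\mathcal N.
\tag{3.5}
$$

The last inequality uses the bound on the variation of $h$ in (2.3).

Take any finite family as in (1.4), in a basis orthonormal for $\nu_0$. On its complex span define

$$
K_0=W_0^{1/2},\qquad B=W_0^{-1/2}Z,\qquad \tilde K=K_0+B .
$$

Because $\nu_0\ge1$, (3.4) gives $\|B\|_2^2\le C\mathcal N$. As matrices in this basis,

$$
W-\tilde K^\dagger\tilde K=R_*-B^\dagger B .
$$

The matrix of $R_*$ is a compression of the operator in (3.5). The right side therefore has trace norm at most $C\mathcal N$.

Write $\tilde K=\mathcal V(\tilde K^\dagger\tilde K)^{1/2}$ with $\mathcal V$ an isometry, and set $K_1=\mathcal VW^{1/2}$. The Powers–Størmer inequality [19] states that $\|A_1^{1/2}-A_2^{1/2}\|_2^2\le\|A_1-A_2\|_1$ for positive matrices. It gives $\|K_1-\tilde K\|_2^2\le C\mathcal N$, and hence

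$$
\|K_1-K_0\|_2\le C\mathcal N^{1/2}.
$$

The constant does not depend on the test functions or on their number. Equation (3.1) now proves (1.6).

## 4. Moving Mirror and Collapsing Mass

Differentiate in both arguments the outgoing kernels for the mirror and the collapsing mass in [4]. Up to normalization, the result is (1.2), with $p$ the ray-tracing function.

When there is a horizon at $p=p_H$, this kernel is exactly of the form (1.3), with $\kappa=\dot p/(p_H-p)$. The family (1.2) thus includes all these radiation states as well as all temperature profiles. We now bound the distance of the accelerated detector from the whole family, with no restriction on how fast $p$ varies.

### 4.1 A single interval

Choose a unit interval inside the cell $I_j$ and identify it with $[0,1]$. Put $W_p=\zeta_p/a_1a_2$. The difference $U=W_p-W$ is smooth, real and symmetric. Define

$$
\epsilon_j=\sup_f\frac{|\langle f,Uf\rangle|}{\langle f,\nu_0f\rangle},
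\tag{4.1}
$$

with the supremum over real test functions in this interval.

We use a cross-ratio identity, which is an integrated form of the Liouville equation obeyed by $W_p$. For points $b<r_1<r_2<s_1<s_2<d$ in $[0,1]$, set

$$
G_{kl}=-\int_b^{r_k}\!d\theta_1\int_{s_l}^d\!d\theta_2\,W,\qquad
\Gamma_{kl}=1-e^{-G_{kl}},\qquad
P[W]=\Gamma_{11}\Gamma_{22}-\Gamma_{12}\Gamma_{21}.
$$

Both $W$ and $W_p$ are negative off the diagonal, so $G_{kl}\ge0$ for either kernel. For $W_p$, direct integration gives

$$
\Gamma_{kl}=\frac{p(r_k)-p(b)}{p(d)-p(r_k)}\cdot\frac{p(d)-p(s_l)}{p(s_l)-p(b)} .
$$

This factorizes in $k$ and $l$. Therefore

$$
P[W_p]=0\qquad\text{for every }p.
\tag{4.2}
$$

We first show that $\epsilon_j$ controls $P[W]$. On $G_{kl}\ge0$, the first derivatives of $P$ are bounded by one and its second derivatives are bounded. By (4.2),

$$
|P[W]|\le\sum_{kl}\left|\int_b^{r_k}\!\int_{s_l}^dU\right|.
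\tag{4.3}
$$

Let $e_m=\sqrt2\sin\pi m\theta$ on $[0,1]$, extended by zero, and put $U_{mn}=\langle e_m,Ue_n\rangle$. Each integral in (4.3) is a signed sum of four values of

$$
\mathcal U(r,s)=\sum_{m,n\ge1}\frac{2U_{mn}}{\pi^2mn}\cos\pi mr\,\cos\pi ns .
$$

A finite sum $f=\sum f_me_m$ is a limit in $H^1$ of test functions. It satisfies $\int f^2=\sum f_m^2$ and $\int f'^2=\pi^2\sum m^2f_m^2$. Interpolating between these identities and using (3.3) gives

$$
\langle f,\nu_0f\rangle\le C\sum_m mf_m^2 .
$$

Thus the symmetric matrix $M_{mn}=U_{mn}/\sqrt{mn}$ has operator norm at most $C\epsilon_j$. Since $2/mn\le m^{-2}+n^{-2}$,

$$
\iint\mathcal U^2=\frac1{\pi^4}\sum_{mn}\frac{M_{mn}^2}{mn}
\le\frac1{\pi^4}\sum_m\frac1{m^2}\sum_nM_{mn}^2\le C\epsilon_j^2 .
$$

Taking the $L^2$ norm of (4.3) over the six ordered points, we obtain

$$
\|P[W]\|_{L^2}\le C\epsilon_j.
\tag{4.4}
$$

Next we evaluate $P[W]$ from (2.10). Let $dP$ be the differential of $P$ at $W_0$. By (4.2), $P$ vanishes on all the thermal kernels $-\lambda/\sinh^2(\lambda^{1/2}\Delta)$. Their derivative at $\lambda=1/4$ is $4g_0/S^2$, so $dP[g_0/S^2]=0$. Hence, uniformly in the six points,

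$$
P[W]=-|\boldsymbol\eta|^2\,dP[g/S^2]+O(h^3).
\tag{4.5}
$$

It remains to check that $dP[g/S^2]$ is not identically zero. For any variation of $W_0$,

$$
dP=\Gamma_{11}\Gamma_{22}\left(\delta\ln\Gamma_{11}+\delta\ln\Gamma_{22}-\delta\ln\Gamma_{12}-\delta\ln\Gamma_{21}\right),\qquad
\delta\ln\Gamma=\frac{\delta G}{e^G-1}.
$$

Shrink all six points by a common small factor. To leading order $W_0=-\Delta^{-2}$, and $g/S^2$ is a positive multiple of $\Delta^2$. In this limit

$$
e^G-1=\frac{(r-b)(d-s)}{(s-r)(d-b)},
$$

and $\delta\ln\Gamma$ is a nonzero constant times

$$
(d-b)(s-r)\left[\frac{(s+d-r-b)^2}4+\frac{(r-b)^2+(d-s)^2}{12}\right].
$$

The coefficient of $r^2s$ in this polynomial is $\frac56(d-b)$. The polynomial is therefore not a function of $r$ plus a function of $s$, and the alternating sum is nonzero for some configurations. By continuity, $dP[g/S^2]$ has positive $L^2$ norm.

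Combining (4.4) and (4.5) gives

$$
\epsilon_j\ge c|\boldsymbol\eta|^2-Ch^3,
\tag{4.6}
$$

where the right side may be evaluated at any point of $I_j$. The constants do not depend on $p$.

### 4.2 Many intervals

For $A_1,A_2\ge0$ one has $(A_1-A_2)_+^2\ge A_1^2/2-A_2^2$. Apply this to (4.6), average over each cell, and sum. For a suitable universal $C_1$,

$$
\sum_j\epsilon_j^2\ge c\mathcal M .
$$

Keep either the even or the odd cells, whichever carry at least half of this sum. In each retained cell choose $f_j$ with

$$
\langle f_j,\nu_0f_j\rangle=1,\qquad|\langle f_j,Uf_j\rangle|\ge\epsilon_j/2 .
$$

The operators $\xi(f_j)$ commute, since their supports are disjoint. Measuring them produces centered classical Gaussian distributions, with covariance $\Sigma$ in the state $\zeta$ and $\Sigma_p$ in the state $\zeta_p$. Both matrices are positive definite by the uncertainty relation, because the commutator is nondegenerate on test functions.

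The retained cells are separated, and $\int f_j^2\le1$ by (3.3). The decay of $W_0$ and the bound (2.6) give $|\Sigma_{jk}|\le Ce^{-|j-k|/2}$. Hence $\|\Sigma\|\le C$.

Let $\lambda_i$ be the eigenvalues of $\Sigma^{-1/2}\Sigma_p\Sigma^{-1/2}$. Then

$$
\varrho^2:=\sum_i(\lambda_i-1)^2
\ge\frac{\|\Sigma_p-\Sigma\|_2^2}{\|\Sigma\|^2}
\ge c\sum_j(\Sigma_p-\Sigma)_{jj}^2\ge c\mathcal M.
\tag{4.7}
$$

No assumption about correlations between cells in the state $\zeta_p$ is needed.

Devroye, Mehrabian and Reddad [20, Theorem 1.1] prove that the total variation distance between two such Gaussian distributions is at least $\min(1,\varrho)/100$. That distance is at most $D_I$, which gives the first inequality in (1.7).

For the second, one minus the total variation distance is at most the Hellinger overlap. Since $\lambda_i\le1+\varrho$, the overlap satisfies

$$
\prod_i\left(1+\frac{(\lambda_i-1)^2}{4\lambda_i}\right)^{-1/4}
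\le\left(1+\frac{\varrho^2}{4(1+\varrho)}\right)^{-1/4}\le C\varrho^{-1/4}.
$$

Together with (4.7), this completes the proof of the theorem.

## 5. Particular Trajectories

We write $\asymp$ for equality up to universal constant factors. In each example the small parameter lies below a universal threshold.

### 5.1 Perturbation increasing with time

Take the linear acceleration law considered in [4],

$$
a(\tau)=a_0(1+h_0a_0\tau),\qquad\tau\ge0 .
$$

Condition (1.5) holds with $h=|\boldsymbol\eta|=h_0(1+h_0a_0\tau)^{-2}$. As the interval grows to $[0,\infty)$,

$$
\mathcal N\to\frac{h_0^3}6,\qquad
\mathcal M\to\frac{h_0^3}6-\frac{C_1h_0^5}{10}.
$$

Define $D_{[0,\infty)}$ as the supremum over compact subintervals. The theorem gives

$$
D_{[0,\infty)}(\zeta,\zeta_a)\asymp\inf_pD_{[0,\infty)}(\zeta,\zeta_p)\asymp h_0^{3/2}.
\tag{5.1}
$$

The entire future is within $Ch_0^{3/2}$ of local equilibrium, although the temperature increases without bound.

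### 5.2 Persistent perturbations

Let $\mathbf a$ have constant magnitude and rotate in the Fermi–Walker frame at the rate $ha$. This is one of Letaw's stationary worldlines [21], and $|\boldsymbol\eta|=h$. For an interval of proper length $T\ge1/a$,

$$
D_I(\zeta,\zeta_a)\asymp\inf_pD_I(\zeta,\zeta_p)\asymp\min\left(1,h^2\sqrt{aT}\right).
\tag{5.2}
$$

This worldline also checks (2.10). With $a=1$ and $\alpha^2=1-h^2$, its exact squared interval is

$$
\frac4{\alpha^4}\sinh^2\frac{\alpha\Delta}2-\frac{h^2\Delta^2}{\alpha^2}
=S^2\left(1-h^2g_1+O(h^4)\right),
$$

in agreement with (2.10) at $q=0$.

For rectilinear motion, take $a=a_0(2+\sin ha_0\tau)$. On any interval containing a full period, $\mathcal M\asymp\mathcal N\asymp h^4a_0T$. Thus (5.2) holds with $a_0$ in place of $a$, in both 1+1 and 3+1 dimensions.

## 6. Discussion

The results have the following consequences and limits.

1) *The near-thermal description holds for the full state.* The growing correction of order $h$ in [4] is measured against a fixed temperature. When the temperature follows the acceleration, the kernel has no correction of that order. Equation (1.6) turns this cancellation, seen formally in [9, 10], into a bound on every measurement, uniform in detector gap and coupling. It is consistent with the large-gap failure found in [10], because a large relative error in a very rare event contributes little to the trace distance.

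2) *For a persistent jerk the range is exactly of order $h^{-4}$.* For $\Theta\ll h^{-4}$, no detector distinguishes the motion from a bath at temperature $a(\tau)/2\pi$. For $\Theta\gg h^{-4}$ and any proposed temperature profile, a measurement of commuting smeared fields distinguishes the two almost with certainty.

3) *Detectors and mirrors differ at second order.* In [4] one kind of parameter describes near-thermality in all three systems. A single outgoing channel from a mirror or a two-dimensional collapse has zero distance from the family (1.2). A non-uniformly accelerated detector does not, and its distance from that family is governed by the fourth power of the jerk.

4) *The bounds determine orders of magnitude.* We have not computed the constants or the crossover function at $\Theta\sim h^{-4}$. The theorem concerns the field on the worldline and requires nonzero, slowly varying acceleration. Massive fields and backscattering by a black hole potential are outside its scope.
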